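\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\veps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\topic}[1]{\medskip\noindent$\bullet$ \textbf{#1}\par\smallskip}

\begin{document}

\title{A Lagrangian Proof of Cusp Formation in Vortex Patches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Elgindi and Jo that an acute corner of a vortex patch instantly becomes a cusp. One Gr\"onwall estimate compares the flow map with a family of linear maps, and one convexity identity shows that these maps close the angle.
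\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The vorticity of an ideal fluid in the plane obeys the Euler equations
\begin{equation}\label{eq_Euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\Delta^{-1}\omega .
\end{equation}
Let $\omega_0=\mathbf 1_{\Omega_0}$, where $\Omega_0$ is bounded and measurable. By Yudovich's theorem \cite{Yudo} (see also \cite[Chapter 8]{MB}), there is a unique global solution in $L^1\cap L^\infty$. Its velocity is continuous in $(t,x)$, and its flow maps $\Phi_t$ are area-preserving homeomorphisms of the plane, jointly continuous in $(t,x)$. The solution is the \emph{vortex patch} $\omega(t)=\mathbf 1_{\Omega(t)}$ with $\Omega(t)=\Phi_t(\Omega_0)$. These are the only facts about \eqref{eq_Euler} that we use without proof.

\topic{Regular boundaries and symmetric corners}
A patch boundary of class $C^{1,\gamma}$ stays in that class for all time \cite{Chemin,BC,Serfati}. At a corner the velocity gradient is in general logarithmically unbounded, and this theory no longer applies. Elgindi and Jeong \cite{EJ} showed that corners persist under $m$-fold rotational symmetry with $m\ge3$, which cancels the logarithm. Next to a wall, or under odd symmetry, a corner can instead collapse at once \cite{HP,EJ}.

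\topic{An isolated acute corner}
Without symmetry, the computations in \cite{CS,CD} indicated that an acute corner turns into a cusp immediately. Elgindi and Jeong \cite[Chapter 6]{EJ} formally derived a model for this process in the variable $\tau=t|\ln r|$, where $r$ is the distance to the corner. Elgindi and Jo \cite{EJo} then proved cusp formation. They analyze the model as a fourth-order system for the opening and the direction of the corner, and they estimate the difference between the true and the model vorticity. That estimate involves two regularizations, integrals over the model boundary, an auxiliary radial flow, and an iteration whose length depends on $r$.

\topic{Goal of this paper}
We reprove the theorem of \cite{EJo} by comparing flow maps rather than vorticities. None of the devices just listed is then needed, and no symmetry is imposed at any stage.

\subsection{Main theorem}

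We write $B_r=B_r(0)$ for open discs and use the notion of corner from \cite{EJo}.

\begin{definition}
The set $\Omega_0$ has a \emph{corner of angle} $\alpha\in(0,\pi)$ at the origin if, for some sector $\cS$ with vertex $0$ and opening $\alpha$, the symmetric difference $E=\Omega_0\triangle\cS$ satisfies $|E\cap B_r|/|B_r|\to0$ as $r\to0$.
\end{definition}

The density of the patch around the transported corner is
\[
G(t,r)=\frac{|\Omega(t)\cap B_r(\Phi_t(0))|}{|B_r|}.
\]

\begin{maintheorem}[Instantaneous cusp formation, \cite{EJo}]\label{thm_main}
Let $\Omega_0$ be a bounded measurable set with a corner of angle $\alpha<\pi/2$ at the origin. There is a continuous function $\eta(r)>0$, defined for small $r>0$, such that
\[
\lim_{r\to0}\eta(r)=0\qquad\text{and}\qquad\lim_{r\to0}G(\eta(r),r)=0 .
\]
\end{maintheorem}

This is Theorem 1 of \cite{EJo}, without the assumption that $\Omega_0$ is simply connected. The point $\Phi_t(0)$ lies on $\partial\Omega(t)$, because $0\in\partial\Omega_0$ and $\Phi_t$ is a homeomorphism.

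\subsubsection{Normalization of the initial patch}

We identify the plane with $\bbC$; integrals in $dy$ or $dz$ are taken with respect to area. Since \eqref{eq_Euler} is invariant under rotations and dilations of space, we assume from now on that
\[
\cS=\{0<\arg x<\alpha\},\qquad \Omega_0\subset B_1 .
\]
For $0<r<1$, the distance of the corner from an exact one is measured by
\[
\kappa(r)=\sup_{0<\rho\le r}\frac{|E\cap B_\rho|}{|B_\rho|},
\qquad
\veps(r)=\frac1{|\ln r|}\left(1+\int_r^1\kappa(\rho)\,\frac{d\rho}{\rho}\right).
\]
The function $\kappa\le 1$ is nondecreasing and tends to $0$ at the origin. Hence $\veps$ is continuous, $\veps(r)\to0$ as $r\to0$, and
\begin{equation}\label{eq_eps}
\veps(r)\ge\frac1{|\ln r|},\qquad \veps(r^2)\le\veps(r),\qquad \kappa(\sqrt r)\le2\veps(r).
\end{equation}

\subsubsection{A quantitative statement}

Theorem~\ref{thm_main} is a consequence of the following asymptotic formula. The letters $c$ and $C$ denote positive absolute constants, and $C$ may change from line to line.

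\begin{theorem}\label{thm_quant}
For each $\alpha\in(0,\pi)$ there is a function $\beta:[0,\infty)\to(0,\pi)$ with the following property. If $\Omega_0$ has a corner of angle $\alpha$, normalized as above, then for all sufficiently small $r$,
\begin{equation}\label{eq_quant}
\left|G\Big(\frac{\tau}{|\ln r|},r\Big)-\frac{\beta(\tau)}{2\pi}\right|\le C\sqrt{\veps(r)}
\qquad\text{for }\ 0\le\tau\le c\ln\frac1{\veps(r)} .
\end{equation}
If $\alpha<\pi/2$, then $\beta$ decreases to $0$, and $\beta(\tau)\le C_\alpha\tau^{-2}$.
\end{theorem}

\begin{remark}
We obtain Theorem~\ref{thm_main} with the rate $G(\eta(r),r)\lesssim|\ln\veps(r)|^{-2}$. Suppose that $\kappa(\rho)\lesssim|\ln\rho|^{-\gamma}$ for some $\gamma>0$, as is the case for a piecewise $C^{1,\gamma}$ boundary. Then the rate is $(\ln|\ln r|)^{-2}$, which gives the bound of \cite[Remark 1.6]{EJo} with exponent $2$ in place of $1+\delta$. For general $\kappa$ our rate is $O(\xi(r)^{-2})$, where $\xi(r)$ is the rescaled time reached in \cite[Section 3.4]{EJo}. For such $\kappa$ the cited remark states a bound containing $\kappa^{1/2}(|\ln r|^{-1/2})$. That bound is not part of Theorem~\ref{thm_main}, and we do not claim it.
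\end{remark}

\subsection{Some related works}

\begin{itemize}
\item Sources of the argument: The plan of solving a model and then perturbing is that of \cite{EJo}. The variable $\tau$ and the angular part of our model come from \cite{EJ}. Lemma~\ref{lem_velocity} is the velocity decomposition of Kiselev and \v Sver\'ak \cite{KS} in the form found in \cite{Elgindi,EJ}, and we include its short proof. The new ingredients are the convexity identity \eqref{eq_convex} and the comparison of flow maps in Proposition~\ref{prop_key}.

\item Other singular patches: Danchin proved that the boundary stays smooth away from its singular set \cite{Danchin1} and that regular cusps persist \cite{Danchin2}. Jeon and Jeong \cite{JJ} proved that corners bend instantly, also for generalized SQG equations. Huang, Tong and Zheng \cite{HTZ} recently constructed rotating patches with right-angled corners.
\end{itemize}

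\subsection{Heuristics of proof}

Let $X(t,x)=\Phi_t(x)-\Phi_t(0)$ be the flow seen from the corner. In Lagrangian variables, the Biot--Savart law says that
\[
\partial_t\overline{X(t,x)}\approx\frac{i}{2\pi}\,X(t,x)\int_{\Omega_0\setminus B_{|x|}}\frac{dy}{X(t,y)^2}.
\]
The domain of integration does not move, so we never have to follow the boundary of the patch. When $\Omega_0$ is replaced by $\cS\cap B_1$, this equation has an exact solution $Y(t,x)=M(t|\ln|x||)x$, where each $M(\tau)$ is linear and preserves area.

Two observations then give the theorem. First, the cotangent $w$ of the opening of the sector $M(\tau)\cS$ satisfies $(\tau\partial_\tau)^2w=qw$ with $q>0$. If the corner is acute, then $w$ is positive, hence convex in $\ln\tau$, and it tends to infinity. Second, by incompressibility the integrals of $|X|^{-2}$ and $|Y|^{-2}$ over the scales larger than $r$ are $O(|\ln r|)$, however distorted the maps are. The relative error $\log(X/Y)$ therefore obeys a linear Gr\"onwall inequality in $\tau$.

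\subsection{Outline of the paper}

Section~\ref{sec_effective} constructs $M$ and shows that the angle closes. Section~\ref{sec_perturb} compares $X$ with $Y$ and proves both theorems. Section~\ref{sec_questions} mentions two questions that are not addressed here.

\section{The Effective System}\label{sec_effective}

The unknowns are a real-linear map $M(\tau):\bbC\to\bbC$ and a complex number $s(\tau)$. We write $a=M(\tau)1$ and $b=M(\tau)e^{i\alpha}$ for the vectors that span the sector $M(\tau)\cS$. The system is
\begin{equation}\label{eq_system}
\tau\,\overline{M'(\tau)x}=s(\tau)\,M(\tau)x\quad(x\in\bbC),\qquad
s'=\frac{i\sin\alpha}{2\pi\,ab},\qquad M(0)=\mathrm{Id},\quad s(0)=0 .
\end{equation}
The directions of $a$ and $b$ follow the angular model of \cite{EJ}. Keeping their lengths as well is what makes the computation below short.

\subsection{Global existence}

\begin{lemma}\label{lem_exist}
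The system \eqref{eq_system} has a $C^1$ solution on $[0,\infty)$. It satisfies $\det M=1$, $|s(\tau)|\le\tau$, and
\begin{gather}
|M(\tau)x|\le e^{|\tau-\sigma|}\,|M(\sigma)x|\qquad(\tau,\sigma\ge0),\label{eq_Mgrowth}\\
s'(\tau)=\frac{i}{2\pi}\int_0^\alpha\frac{d\phi}{(M(\tau)e^{i\phi})^2}.\label{eq_sector}
\end{gather}
\end{lemma}

\begin{proof}
With $m=s/\tau$, the system reads
\[
M(\tau)x=x+\int_0^\tau\overline{m(\sigma)\,M(\sigma)x}\,d\sigma,\qquad
m(\tau)=\frac{i\sin\alpha}{2\pi}\cdot\frac1\tau\int_0^\tau\frac{d\sigma}{ab}.
\]
Averaging over $[0,\tau]$ does not increase the supremum norm, so Picard iteration for $M$ converges on a short interval. For $\tau>0$, \eqref{eq_system} is a regular ODE as long as $ab\ne0$. The map $z\mapsto\overline{mz}$ has zero trace, so $\det M=1$. Thus $|ab|\ge\operatorname{Im}(\bar ab)=\sin\alpha$ and $|m|\le1$. This gives \eqref{eq_Mgrowth}, and the solution continues for all $\tau$.

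By real linearity,
\[
\frac{d}{d\phi}\,\frac{\sin\phi}{Me^{i\phi}}
=\frac{M\big((\cos\phi-i\sin\phi)e^{i\phi}\big)}{(Me^{i\phi})^2}
=\frac{a}{(Me^{i\phi})^2}.
\]
So the integral in \eqref{eq_sector} equals $\sin\alpha/(ab)$; this is a form of Feynman's parameter formula.
\end{proof}

\subsection{Closing of the angle}

Let $\beta(\tau)\in(0,\pi)$ be the opening of $M(\tau)\cS$, and put $w=\cot\beta$. Since $\det M=1$,
\[
\bar ab=(w+i)\sin\alpha .
\]

\begin{proposition}\label{prop_close}
If $\alpha<\pi/2$, then $\beta(\tau)$ decreases to $0$ as $\tau\to\infty$.
\end{proposition}

\begin{proof}
Let $D=\tau\,d/d\tau$. From $Da=\bar s\bar a$ and $Db=\bar s\bar b$ we get
\[
D(\bar ab)=2\re(sab),\qquad D(sab)=\frac{i\tau\sin\alpha}{2\pi}+2|s|^2\re(\bar ab).
\]
Taking real and imaginary parts, and using $s(0)=0$, we find
\begin{equation}\label{eq_convex}
D^2w=4|s|^2w,\qquad \frac{2sab}{\sin\alpha}=Dw+\frac{i\tau}{\pi}.
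\end{equation}
The second identity shows that $s\ne0$ for $\tau>0$. At $\tau=0$ we have $Dw=0$ and $w=\cot\alpha>0$. By the first identity, $Dw$ is strictly increasing as long as $w>0$. Hence $w$ increases for all $\tau$, and $w(\tau)\ge w'(1)\ln\tau\to\infty$, since $w'(1)>0$.
\end{proof}

\begin{remark}
If $\alpha>\pi/2$, the same argument applied to $-w$ shows that $\beta$ increases to $\pi$. By \eqref{eq_quant}, an obtuse corner therefore flattens, in the sense that the density tends to $1/2$.
\end{remark}

The next lemma only supplies the rate in Theorem~\ref{thm_quant} and is not needed for Theorem~\ref{thm_main}. Its proof adapts the contradiction argument of \cite[Section 2.4]{EJo}.

\begin{lemma}\label{lem_rate}
If $\alpha<\pi/2$, then $\beta(\tau)\le C_\alpha\tau^{-2}$.
\end{lemma}

\begin{proof}
Write $w=\sinh v$ and $f=\tau/(\pi\cosh v)$, so that $v\ge v(0)>0$ and $Dv\ge0$. Taking moduli in the second identity of \eqref{eq_convex} gives $4|s|^2=(Dv)^2+f^2$. The first identity then becomes $D^2v=f^2\tanh v$. Since $Df=f(1-\tanh v\,Dv)$, it follows that
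\[
D\big[f^2+(Dv)^2-2Dv\big]=2f^2(1-\tanh v)>0 .
\]
The bracket vanishes at $\tau=0$, so it has a positive lower bound on $[1,\infty)$. If $Dv\le2$ for all $\tau$, then $f^2$, and hence $D^2v$, also has a positive lower bound there. This forces $Dv\to\infty$, a contradiction. As $Dv$ is increasing, $Dv>2$ for all large $\tau$. Therefore $\beta\le1/\sinh v\le C_\alpha\tau^{-2}$.
\end{proof}

\section{Perturbation Estimates}\label{sec_perturb}

Throughout this section,
\[
0<r\le e^{-1},\qquad L=|\ln r|,\qquad 0\le t\le1,\qquad A_\rho=B_1\setminus B_\rho .
\]
Constants implied by $O(\cdot)$ are absolute.

\subsection{The equation for the flow map}

\begin{lemma}\label{lem_velocity}
Let $u$ be the velocity generated by a bounded measurable set $\Omega$. For $z\ne0$,
\[
\overline{u(z)-u(0)}=\frac{iz}{2\pi}\left(\int_{\Omega\setminus B_{|z|}}\frac{dy}{y^2}+O(1)\right).
\]
\end{lemma}

\begin{proof}
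The Biot--Savart law is $\overline{u(z)}=\frac{i}{2\pi}\int_\Omega\frac{dy}{y-z}$, so the left side equals $\frac{iz}{2\pi}\int_\Omega\frac{dy}{y(y-z)}$. The remainder is thus at most
\[
\int_{\bbC}\left|\frac1{y(y-z)}-\frac{\mathbf 1_{\{|y|\ge|z|\}}}{y^2}\right|dy .
\]
This integral is finite, since the integrand is locally integrable and decays like $|y|^{-3}$. The substitution $y=zy'$ shows that it does not depend on $z$.
\end{proof}

Recall that $X(t,\cdot)=\Phi_t-\Phi_t(0)$ is an area-preserving homeomorphism that fixes $0$.

\begin{lemma}\label{lem_flow}
There is an absolute constant $C_0$ such that, with $K=e^{C_0tL}$,
\begin{equation}\label{eq_distort}
K^{-1}|x|\le|X(t,x)|\le K|x|\qquad\text{for }|x|\ge r .
\end{equation}
Moreover,
\begin{equation}\label{eq_Xmass}
\int_{\Omega_0\cap A_r}\frac{dy}{|X(t,y)|^2}\le CL,
\end{equation}
and for $r\le|x|\le1$,
\begin{equation}\label{eq_X}
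\partial_t\overline{X(t,x)}=\frac{i}{2\pi}X(t,x)\big(I_X+O(1+tL)\big),\qquad
I_X=\int_{\Omega_0\cap A_{|x|}}\frac{dy}{X(t,y)^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Omega_*=X(t,\Omega_0)=\Omega(t)-\Phi_t(0)$. For $x\ne0$, Lemma~\ref{lem_velocity} applied to $\Omega_*$ gives
\begin{equation}\label{eq_Xeuler}
\partial_t\overline{X(t,x)}=\frac{i}{2\pi}X(t,x)\left(\int_{\Omega_*\setminus B_{|X(t,x)|}}\frac{dz}{z^2}+O(1)\right).
\end{equation}
Since $|\Omega_*|\le\pi$, we have for every $\rho>0$
\begin{equation}\label{eq_log}
\int_{\Omega_*\setminus B_\rho}\frac{dz}{|z|^2}\le\pi+2\pi\ln_+\frac1\rho .
\end{equation}
Thus $\big|\partial_t\ln|X|\big|\le C(1+\ln_+(1/|X|))$. For $|x|\ge r$ and $t\le1$, Gr\"onwall's inequality bounds the right side by $C_0L$, which proves \eqref{eq_distort}. Then \eqref{eq_Xmass} follows from the change of variables $z=X(t,y)$ and \eqref{eq_log} with $\rho=r/K$.

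Now let $r\le|x|\le1$. By \eqref{eq_distort}, the boundary of the bounded open set $X(t,B_{|x|})$ lies in the annulus $\{|x|/K\le|z|\le K|x|\}$. This set contains $0$, so it contains $B_{|x|/K}$ and is contained in $B_{K|x|}$. The disc $B_{|X(t,x)|}$ satisfies the same two inclusions. Replacing this disc by $X(t,B_{|x|})$ therefore changes the integral in \eqref{eq_Xeuler} by at most $4\pi\ln K=O(tL)$. After the replacement, the substitution $z=X(t,y)$ turns the integral into $I_X$.
\end{proof}

\subsection{Comparison with the effective flow}

For $0<|x|\le1$, set $\ell=|\ln|x||$ and $Y(t,x)=M(t\ell)x$. By \eqref{eq_system},
\[
\partial_t\overline{Y(t,x)}=\frac{s(t\ell)}{t}\,Y(t,x)=Y(t,x)\int_0^\ell s'(t\mu)\,d\mu .
\]
In the coordinates $y=e^{-\mu+i\phi}$ we have $Y(t,y)^{-2}\,dy=(M(t\mu)e^{i\phi})^{-2}\,d\phi\,d\mu$. So \eqref{eq_sector} gives the exact equation
\begin{equation}\label{eq_Y}
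\partial_t\overline{Y(t,x)}=\frac{i}{2\pi}Y(t,x)\,I_Y,\qquad I_Y=\int_{\cS\cap A_{|x|}}\frac{dy}{Y(t,y)^2}.
\end{equation}
Also, $\int_0^{2\pi}|Me^{i\phi}|^{-2}\,d\phi$ is twice the area of the ellipse $M^{-1}B_1$, so it equals $2\pi$. Hence
\begin{equation}\label{eq_Ymass}
\int_{A_r}\frac{dy}{|Y(t,y)|^2}=2\pi L .
\end{equation}

Neither $X$ nor $Y$ vanishes for $x\neq0$. We may therefore write $X=e^hY$, where $h(t,x)$ is continuous and $h(0,x)=0$.

\begin{proposition}\label{prop_key}
For $r\le|x|\le1$ and $0\le t\le1$, we have $|h(t,x)|\le C\veps(r)\,e^{CtL}$.
\end{proposition}

\begin{proof}
Let $H(t)=\max_{r\le|x|\le1}|h(t,x)|$, a continuous function of $t$. By \eqref{eq_X} and \eqref{eq_Y},
\[
\partial_t\bar h=\frac{i}{2\pi}\left(\frac{X}{\bar X}\,I_X-\frac{Y}{\bar Y}\,I_Y\right)+O(1+tL).
\]
The relation $X=e^hY$ implies, with no smallness assumption on $h$, that
\[
\left|\frac X{\bar X}-\frac Y{\bar Y}\right|\le2|h|,\qquad
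\left|\frac1{X^2}-\frac1{Y^2}\right|\le2|h|\left(\frac1{|X|^2}+\frac1{|Y|^2}\right).
\]
Use the second bound on $\Omega_0\cap A_{|x|}$, and recall that the domains of $I_X$ and $I_Y$ differ by a subset of $E\cap A_r$. With \eqref{eq_Xmass} and \eqref{eq_Ymass}, we obtain
\[
|\partial_th|\le CL\,H(t)+\int_{E\cap A_r}\frac{dy}{|Y(t,y)|^2}+C(1+tL).
\]
On $A_r$ we have $|Y(t,y)|\ge e^{-tL}|y|$ by \eqref{eq_Mgrowth}. Writing $|y|^{-2}=1+2\int_{|y|}^1\rho^{-3}\,d\rho$, we also get
\[
\int_{E\cap A_r}\frac{dy}{|y|^2}\le\pi+2\int_r^1\frac{|E\cap B_\rho|}{\rho^3}\,d\rho\le2\pi L\,\veps(r).
\]
Since $L\veps(r)\ge1$, it follows that $|\partial_th|\le CL\big(H(t)+\veps(r)e^{2tL}\big)$. Integrating in time,
\[
H(t)\le C\veps(r)e^{2tL}+CL\int_0^tH(t')\,dt',
\]
and Gr\"onwall's inequality finishes the proof.
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm_quant}]
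The claims about $\beta$ are Proposition~\ref{prop_close} and Lemma~\ref{lem_rate}, so it remains to prove \eqref{eq_quant}. Take $r$ so small that $\veps=\veps(r)\le1/2$. Let $0\le\tau\le c\ln(1/\veps)$ with $c\le1$, and put $t=\tau/L$. By \eqref{eq_eps} we have $\veps\ge1/L\ge\sqrt r$, and in particular $t\le1$.

\medskip
\noindent\textbf{Step 1. The flow at scale $r$.}
Apply Proposition~\ref{prop_key} with $r^2$ in place of $r$, and recall that $\veps(r^2)\le\veps$. If the absolute constant $c$ is small enough, then
\[
K=e^{C_0\tau}\le\veps^{-1/4},\qquad |h(t,x)|\le C\sqrt\veps\quad\text{for }r^2\le|x|\le1 .
\]
The annulus $\{\veps r\le|x|\le r/\veps\}$ lies in this range of $x$, and on it
\[
\big|\,t|\ln|x||-\tau\big|\le\frac\tau L\ln\frac1\veps\le\veps\ln^2\frac1\veps\le C\sqrt\veps .
\]
By \eqref{eq_Mgrowth} we conclude that, with $\delta=C\sqrt\veps$,
\begin{equation}\label{eq_linear}
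|M(\tau)x|\le e^{\delta}|X(t,x)|\qquad\text{for }\veps r\le|x|\le r/\veps .
\end{equation}

\noindent\textbf{Step 2. Comparison of areas.}
Consider the sets
\[
U=\{x:|X(t,x)|<r\},\qquad V=\{x:|M(\tau)x|<r\}.
\]
Both maps preserve area, so $|U|=|V|=|B_r|$ and
\[
G(t,r)=\frac{|\Omega_0\cap U|}{|B_r|},\qquad \frac{\beta(\tau)}{2\pi}=\frac{|\cS\cap V|}{|B_r|}.
\]
These two numbers differ by at most $(|E\cap U|+|U\triangle V|)/|B_r|$.

By \eqref{eq_distort} we have $U\subset B_{Kr}$, and $Kr\le r/\veps\le\sqrt r$. So \eqref{eq_eps} gives
\[
|E\cap U|\le K^2\kappa(\sqrt r)\,|B_r|\le2\sqrt\veps\,|B_r| .
\]
By \eqref{eq_linear} we have $U\subset e^\delta V\cup B_{\veps r}$. Since $V\subset e^\delta V$ and $|U|=|V|$,
\[
|U\triangle V|=2|U\setminus V|\le2\big(e^{2\delta}-1+\veps^2\big)|B_r|\le C\sqrt\veps\,|B_r| .
\]
This proves \eqref{eq_quant}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
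Let $\tau(r)=c\ln(1/\veps(r))$ and $\eta(r)=\tau(r)/|\ln r|$. Then $\eta$ is continuous, $\tau(r)\to\infty$, and $\eta(r)\le c\ln|\ln r|/|\ln r|\to0$. By \eqref{eq_quant} and Proposition~\ref{prop_close},
\[
G(\eta(r),r)\le\frac{\beta(\tau(r))}{2\pi}+C\sqrt{\veps(r)}\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{remark}
The proof also covers two opposite corners, which is the setting of \cite[Theorem 1.4]{EJo}. Replace $\cS$ by $\cS\cup(-\cS)$ and set $Y(t,x)=M(2t\ell)x$. Since $Y^{-2}$ is even in $x$, equation \eqref{eq_Y} holds for the doubled sector. The rest of the argument is the same, and \eqref{eq_quant} holds with $\beta(2\tau)/\pi$ in place of $\beta(\tau)/2\pi$.
\end{remark}

\section{Some Questions}\label{sec_questions}

Both of the following were raised in \cite[Section 4]{EJo}.

\subsection{Fixed positive times}
As in \cite{EJo}, the time in Theorem~\ref{thm_main} tends to zero with the radius. Does $G(t,r)\to0$ for a fixed small $t>0$, at least when the initial corner is regular? Proposition~\ref{prop_key} alone cannot decide this, because it loses a factor $e^{Ct|\ln r|}$.

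\subsection{The shape of the cusp}
Proposition~\ref{prop_key} locates individual particles, but it does not control derivatives of the flow. It therefore does not show that the two sides of a regular corner remain $C^1$ curves up to the tip.

\end{document}
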